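\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\CS}{\mathcal S}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\re}{Re}

\title{Topological classification of symmetric black holes:\\
Generic crease sets for every compact isometry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the local structure of the endpoint set of a generic event horizon in a four-dimensional spacetime with an arbitrary compact group of isometries. Genericity refers to invariant perturbations of the metric. On a mirror or an axis of continuous rotation the horizon has one of finitely many smooth normal forms, and the same is true for a mirror in five dimensions. For discrete rotations we find normal fans of polytopes and two families of caustics. All these structures are topologically stable. For a closed subgroup of $O(3)$, smooth stability is generic in every spacetime with that symmetry if and only if the group is infinite or is one of seven finite groups.
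\end{abstract}

\section{Introduction}

The event horizon of a black hole formed in a collapse or a merger is not smooth. New generators enter it on the endpoint set, whose shape controls the topology of the spatial sections~\cite{Si}. Siino and Koike~\cite{SK1} described the crease set, where several generators enter, as the Maxwell set of a Fermat potential. They showed that in four dimensions a generic potential produces five singular germs, $A_1^2$, $A_1^3$, $A_1^4$, $A_3$ and $A_3A_1$, all of them stable. Gadioux and Reall~\cite{GR} studied the geometry of these germs and observed that it was unclear whether a generic potential corresponds to a generic metric; see also~\cite{MR}.

Many horizons of interest have an exact symmetry. A non-precessing binary, for example, has a mirror plane. On the fixed set of a symmetry the list above does not apply. The classification under exact symmetries was posed as a problem in~\cite{SK1}, with axial symmetry and a reflection in five dimensions as examples. The sequel~\cite{SK2} adapted the formalism to symmetric spacetimes and carried out the classification for axial symmetry.

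Here we solve the problem in four dimensions for all compact groups. The results are as follows.
\begin{enumerate}
\item For a generic invariant metric, every point of the horizon belongs to an explicit list, and is topologically stable (Theorem~\ref{th:main}). For the trivial group this is the list of~\cite{SK1}.
\item On a mirror there are 14 singular types in four dimensions and 30 in five. Each has a smooth equivariant normal form without moduli (Theorem~\ref{th:nf} and Sect.~\ref{s:other}).
\item The equivalence of smooth stability and genericity holds for a closed group $G\subset O(3)$ exactly when $G$ is infinite or is one of $C_1$, $C_s$, $C_i$, $C_2$, $C_{2h}$, $S_4$, $D_2$ (Theorem~\ref{th:stab}).
\end{enumerate}
Point groups are named in the Schoenflies notation. We claim no novelty for the axisymmetric list, which is the subject of~\cite{SK2}. To our knowledge the remaining classification and the third result are new.

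Several of our tools are classical. Without symmetry, the Riemannian counterpart of the problem was solved by Buchner~\cite{Bu}. The germs $B_j$ are Arnold's boundary singularities~\cite{Ar}, and symmetric caustics were studied by Janeczko and Roberts~\cite{JR}. Our potential has the form of a Landau free energy in an external field. Its construction uses the light cone comparison that underlies the semiconvexity of horizons~\cite{CDGH}. For the splitting lemma, versal unfoldings and the Malgrange theorems we refer to~\cite{AGV,GG}.

Sect.~\ref{s:fermat} constructs the potential, and Sect.~\ref{s:gen} proves a transversality theorem for it. Generic potentials are listed in Sect.~\ref{s:pot} and their Maxwell sets are determined in Sect.~\ref{s:max}. Sect.~\ref{s:other} treats other dimensions, and Sect.~\ref{s:conc} discusses the scope of the results.

\section{Fermat's principle with symmetry}\label{s:fermat}

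Let $(\MM,g)$ be a smooth globally hyperbolic spacetime of dimension $d+1$. Let a compact Lie group $G$ act by isometries preserving the time orientation. There is an invariant Cauchy temporal function $t$~\cite{Mu}. We may therefore write $\MM=\R\times\CS$, where $G$ acts on $\CS$, the slices $\CS_t$ are spacelike Cauchy surfaces, and $\partial_t$ is timelike.

As in~\cite{SK1,GR}, we assume that the black hole meets some slice $\CS_{t_1}$ in a compact invariant domain $\Omega$ with smooth boundary $M$. For $t<t_1$ the black hole $\BB$ is then the complement of $I^-(\CS_{t_1}\setminus\Omega)$. Its boundary $\HH$ is the horizon, and is locally a Lipschitz graph $t=h(x)$. The endpoint set $\EE$ is closed and is the set where $\HH$ is not smooth~\cite[Sect.~2]{GR}. The \emph{multiplicity} of a point is the number of generators through it. The crease set consists of the points of multiplicity greater than one.

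By a \emph{ray} we mean a null geodesic that leaves $M$ orthogonally towards the past, on the side of $\Omega$. Normalize its covector to the form $dt-y$. The triples $(t,x,y)$ form an invariant Legendre submanifold $\Lambda\subset\R\times T^*\CS$, equivariantly diffeomorphic to $M\times(-\infty,t_1)$. All rays lie in $J^-(M)$, and the generators through a point of $\HH$ are the rays through it. This gives Fermat's principle in the form
\begin{equation}\label{eq:fermat}
h(x)=\max\{t\mid (t,x,y)\in\Lambda\}.
\end{equation}

Fix $p\in\HH$, with stabilizer $K$, and put $t=0$ at $p$. Let $V$ be the normal space in $\CS$ to the orbit of $p$. It is an orthogonal representation of $K$, and we identify a ball in $V$ with a slice to the orbit. Near $p$ the horizon is the product of the orbit and the graph of $h|_V$, so it suffices to work on $\R\times V$. We write
\[
V_0=V^K,\qquad m=\dim V_0,\qquad W=V_0^\perp ,
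\]
and identify $V^*$ with $V$.

\begin{proposition}\label{pr:pot}
Replace $t$ by $t+c|X|^2$, where $X\in V$ and $c$ is large. There are a bounded invariant open set $U\subset V$ and a smooth $K$-invariant function $S$ on $\overline U$ such that, near $p$,
\begin{equation}\label{eq:pot}
\BB=\{(t,X)\mid F(y;t,X)\ge0\text{ for all }y\in U\},\qquad F=S(y)-y\cdot X+t .
\end{equation}
The generators through a point of $\HH$ correspond bijectively to the minimum points of $F$. The point lies in $\EE$ if and only if there are several minimum points or a degenerate one. For $X\in V_0$ the minimum points lie on a $K$-invariant ellipsoid.

The same $c$, $U$ and neighbourhood of $p$ serve for all nearby $(g,\Omega)$. The function $S$ depends continuously on $(g,\Omega)$ in the $C^\infty$ topology, and smoothly on parameters.
\end{proposition}

\begin{proof}
Since $\Lambda$ is invariant and Legendre, $y$ annihilates the orbits, so it is determined by its restriction to $V$. The equivariant map $\Lambda\to\CS$ is transversal to the slice. Hence the part $\Lambda_V$ of $\Lambda$ over the slice is a manifold of dimension $\dim V$, on which $dt=y\cdot dX$. Let $Y$ be the compact subset lying over $p$.

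Take $\lambda=(t,X,y)\in\Lambda_V$ near $Y$. Follow its ray to the future for a short fixed time, and form the past light cone of the point reached. Near $p$ this cone is the graph of a function $h_\lambda$ with 1-jet $\lambda$ at $X$, whose second derivatives are bounded uniformly in $\lambda$. The cone lies in $J^-(M)$, so
\[
0=h(0)\ge h_\lambda(0)\ge t-y\cdot X-C|X|^2 .
\]
Take $c\ge C+1$. In the new coordinates $y$ becomes $y+2cX$, and the function $S:=y\cdot X-t$ on $\Lambda_V$ satisfies
\[
S\ge|X|^2,\qquad dS=X\cdot dy
\]
near $Y$. Comparing Hessians at a point of $Y$ gives $\delta X\cdot\delta y\ge2|\delta X|^2$ for every tangent vector. Thus $\delta y=0$ implies $\delta X=0$ and $\delta t=0$. So $y$ is a local diffeomorphism along $Y$. It is injective on $Y$, and is therefore a coordinate on an invariant neighbourhood $\overline U$ of $Y$.

Now $S\ge0$ vanishes only on $Y$, and $\nabla S=X$. The critical points of $y\cdot X-S(y)$ are points of $\Lambda_V$ over $X$, and the critical values are their times. For small $X$ the maximum over $\overline U$ is attained in $U$, because $S>0$ on $\partial U$. By \eqref{eq:fermat} it is at most $h(X)$. Conversely, since $M$ is compact, the points of $\Lambda_V$ over $(h(X),X)$ lie in $U$. This proves \eqref{eq:pot} and the correspondence with generators. Both arguments survive a small change of $(g,\Omega)$.

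If the minimum point is unique and nondegenerate, $h$ is smooth by the implicit function theorem. If $h$ is smooth, the minimum point is $\nabla h$, and $\nabla S\circ\nabla h=\mathrm{id}$ shows that it is nondegenerate. Finally, the condition that the covector be null defines the ellipsoid.
\end{proof}

We call $F$ a \emph{potential} at every point of $\HH$ with $X\in V_0$ small, also for the nearby data. After a translation the point under study is the origin, and $Y$ denotes its set of minimum points. We write $X=(z,\xi)$ and $y=(\eta,w)$ according to $V=V_0\oplus W$.

\section{Invariant potentials: Stability and genericity}\label{s:gen}

We allow two kinds of perturbation.

\begin{definition}[Generic data]
Fix a metric $g_0$ and a compact invariant neighbourhood $\mathcal Q\subset\MM$ of $M$, of any size. Let $\GG$ be the space of invariant metrics that equal $g_0$ outside $\mathcal Q\cap\{t<t_1\}$ and for which $\partial_t$ is timelike and the slices are spacelike. Let $\DD$ be the space of compact smooth invariant domains in $\CS_{t_1}$. Both carry the $C^\infty$ topology. A property holds for \emph{generic data} if it holds on a residual subset of $\GG$ for each fixed $\Omega$, and on a residual subset of $\DD$ for each fixed $g$.
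\end{definition}

Both are second countable Baire spaces. Metrics in $\GG$ agree for $t\ge t_1$, so they have the same late black hole section $\Omega$.

\begin{definition}[Stability]
The horizon is \emph{stable} at $p$ if, for every neighbourhood of $p$, the horizon of each sufficiently close metric in $\GG$ has a diffeomorphic germ at some point of that neighbourhood. It is \emph{topologically stable} if the same holds for the germ of $\EE$, up to homeomorphisms preserving multiplicities.
\end{definition}

A change of $\Omega$ can be imitated by a change of the metric.

\begin{lemma}\label{lm:metric}
Let $g\in\GG$, let $t_2<t_1$, and let $\Omega_s$ be a smooth family in $\DD$ with $\Omega_0=\Omega$. For small $s$ there is a smooth family $g_s\in\GG$, equal to $g$ when $s=0$, such that $(g_s,\Omega)$ and $(g,\Omega_s)$ have the same $\Lambda$ for $t\le t_2$.
\end{lemma}

\begin{proof}
Near $M$ solve $g^{-1}(du_s,du_s)=0$, taking as data on $\CS_{t_1}$ invariant defining functions of $\partial\Omega_s$, so that the rays rule $\{u_s=0\}$. Take $\delta$ small, with $t_2<t_1-2\delta$. Let $\chi(t)$ be $0$ for $t\le t_1-2\delta$ and $1$ for $t\ge t_1-\delta$. Put $v_s=\chi u_0+(1-\chi)u_s$ and
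\[
g_s^{-1}=g^{-1}-\rho\,\frac{g^{-1}(dv_s,dv_s)}{(\partial_tv_s)^2}\,\partial_t\otimes\partial_t .
\]
Here $\rho$ is an invariant cutoff, supported in $\mathcal Q$ and in the domain of $u_s$, and equal to $1$ near $\{u_0=0,\ t_1-2\delta\le t\le t_1\}$. The correction vanishes for $s=0$ and outside $t_1-2\delta<t<t_1-\delta$. The hypersurface $\{v_s=0\}$ is $g_s$-null and contains $M$, so it is ruled by the rays of $(g_s,\Omega)$. At $t=t_1-2\delta$ these rays join those of $(g,\Omega_s)$.
\end{proof}

For $y\in U$ let $H$ be its stabilizer in $K$, and let $N\subset V$ be the orthogonal complement of the tangent space to $Ky$. Then $y\in N$, and $N$ is a slice at $y$. The germ of $F$ along $Ky$ is determined by the $H$-invariant germ $F|_N$.

\begin{definition}[Stratum and weight]
Consider the space of $r$-jets of $H$-invariant germs on $N$ with zero value and zero gradient. A \emph{stratum} is a submanifold of this space that is preserved by $H$-equivariant diffeomorphisms and by multiplication with positive invariant functions. Its \emph{weight} is one plus its codimension.
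\end{definition}

\begin{definition}[Transversality]
Let $y_1,\dots,y_l$ lie on distinct $K$-orbits, and let the jet of $F|_{N_i}$ at $y_i$ lie in a stratum $\Sigma_i$ of weight $\mu_i$. The potential is \emph{transversal} there if the map
\begin{equation}\label{eq:jet}
\R\times V_0\times\prod_i N_i^{H_i}\ni(t,z,y_1',\dots,y_l')\longmapsto\bigl(j^rF|_{N_i}(y_i';t,z)\bigr)_{i}
\end{equation}
into the product of the spaces of all invariant jets is transversal to $\prod\Sigma_i$.
\end{definition}

The codimension of $\Sigma_i$ among all invariant jets is $\mu_i+\dim N_i^{H_i}$. Transversality therefore implies
\begin{equation}\label{eq:count}
\mu_1+\dots+\mu_l\le m+1 .
\end{equation}

\begin{theorem}\label{th:trans}
Fix countably many strata for each pair $(N,H)$. For generic data, every point of $\HH$ has a potential that is transversal to these strata at every finite collection of distinct minimum orbits.
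\end{theorem}

\begin{remark}
The function $S$ cannot be perturbed freely, because $\Lambda$ has to satisfy the eikonal equation. Step (ii) below shows that the missing perturbations do not affect transversality.
\end{remark}

\begin{proof}
\emph{(i) Variation of $S$.} Displace $M$ in $\CS_{t_1}$ with invariant normal velocity $\phi$. At fixed $y$ we have $\delta S=y\cdot\delta X-\delta t$, which is minus the contact form evaluated on the variation of $\Lambda$. For a variation through null geodesics, the pairing of the affinely normalized covector with the variation field is constant along each geodesic. On $M$ it is a nonzero multiple of $\phi$. Hence
\begin{equation}\label{eq:var}
\delta S=\beta\,\phi(\text{foot point of the ray}),
\end{equation}
with $\beta$ invariant and nowhere zero.

\emph{(ii) The variations suffice.} Suppose that \eqref{eq:jet} meets $\prod\Sigma_i$ at $(t_*,z_*,y_1,\dots,y_l)$. The rays $y_i$ pass through one spacetime point. An element of $G$ that maps one of them to another preserves $t$, so it fixes that point and lies in $K$. Their foot points thus lie on distinct $G$-orbits, and $\phi$ can be chosen independently near each.

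Drop the index $i$. Near $y$, the space $N$ is a slice for the action of $G$ on $\Lambda$. The modified time still increases along rays near $p$. So $N$ has $H$-equivariant coordinates $(a,t)$, where $a$ is the coordinate of the foot point in a slice of $M$. Every $H$-invariant germ $\phi(a)$ extends to an invariant function on $M$. As a function on $N$,
\[
t-t_*=y'\cdot\nabla S(y')-S(y')-t_*=y'\cdot\nabla F-F ,
\]
where $F=F(y';t_*,z_*)$. By Hadamard's lemma, every invariant germ on $N$ can be written as
\[
\beta\,\phi(a)+b\,(y'\cdot\nabla F-F)
\]
with $b$ invariant. The jet of $bF$ is tangent to $\Sigma$. The equivariant vector field $b\,y'$ is the sum of the constant vector $b(y)y\in N^H$ and an equivariant field vanishing at $y$. The first contributes a derivative of \eqref{eq:jet}, and the second a vector tangent to $\Sigma$. Thus \eqref{eq:jet} becomes transversal at this point once finitely many variations $\phi$ are added as parameters.

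\emph{(iii) Genericity.} There are countably many orbit types in $\CS$. Fix one, and consider the pairs consisting of data and a point of that type lying under the horizon. By Proposition~\ref{pr:pot} and second countability, these pairs are covered by countably many neighbourhoods, in each of which one potential is valid and $(t,z)$ ranges over a compact set. Similarly, countably many compact pieces exhaust the strata and the configurations of distinct orbits in $U$.

Transversality on one such piece is an open condition on the data. By (ii), compactness and Sard's theorem, it is achieved by arbitrarily small changes of $\Omega$. By Lemma~\ref{lm:metric} it is also achieved by arbitrarily small changes of $g$. The exceptional data therefore form a countable union of nowhere dense sets.
\end{proof}

We shall also need to move individual generators.

\begin{lemma}\label{lm:move}
Let $K$ act on $V$ through a finite group. Let $y_1,\dots,y_l$ be nondegenerate critical points of $F$ at $p$, with value zero, on distinct orbits. Take any vector in $V^{H_1}$ tangent to the ellipsoid at $y_1$. Some variation of $\Omega$, or of $g$, moves $y_1$ by this vector and fixes the other $y_i$ and all the critical values, to first order.
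\end{lemma}

\begin{proof}
In \eqref{eq:var} take $\phi$ supported near the orbit of the first foot point and vanishing on it. Then the critical values are stationary, so $\delta y_1=-(\nabla^2S)^{-1}\nabla(\beta\phi)$ is tangent to the ellipsoid. In the coordinates $(a,t)$, the invariant covector $d\phi$ has $\dim V^{H_1}-1$ free components. This is the dimension of the required tangent space. For variations of $g$, apply Lemma~\ref{lm:metric}.
\end{proof}

\section{Classification of the potentials}\label{s:pot}

We distinguish three kinds of points. When $d=3$ we have $\dim V\le3$, and there are no others.
\begin{enumerate}
\item[(I)] Either $W=0$ and $m\le6$, or $K$ is transitive on the unit sphere of $W\ne0$ and $m\le3$. A reflection is the case $\dim W=1$.
\item[(II)] $\dim V=3$, $m=1$, and $K$ acts as $C_n$ or $C_{nv}$ with $n\ge2$. We identify $W$ with $\mathbb C$.
\item[(III)] $\dim V\le3$, $m=0$, and the point is not of kind (I).
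\end{enumerate}
For kind (I), $S$ is a smooth function of $\eta$ and $q=|w|^2$, by Whitney's theorem on even functions. In particular it is $O(W)$-invariant even when $K$ is smaller. A germ is said to be $A_\mu$ if it is right equivalent to $x_1^{\mu+1}+x_2^2+x_3^2+\cdots$.

\begin{definition}[Types of minimum orbits]
For kind (I), with $\mu$ odd and $j\ge2$, the types are:
\begin{itemize}
\item $A_\mu$, of weight $\mu$: $w=0$, $\partial_qS>0$ if $W\ne0$, and $S|_{V_0}$ is $A_\mu$;
\item $R_\mu$, of weight $\mu$: $w\ne0$ and $S|_N$ is $A_\mu$;
\item $B_j$, of weight $j$: $w=0$, the Hessian in $\eta$ is nondegenerate, and $\min_\eta S$ is $q^j$ times a positive function.
\end{itemize}
For kinds (II) and (III), a minimum that is nondegenerate on $N$ has weight 1. For kind (II) there are also three types of weight 2:
\begin{itemize}
\item $(B_2)_n$: $K$ acts as $C_{nv}$, and $y$ lies on a mirror, off the axis, and is $B_2$ for that mirror;
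\item $A_3$: $n=2$, $w=0$, and $S$ is $A_3$ with the kernel of its Hessian in $W$;
\item $Z_n$: $n\ge4$, $w=0$, the Hessian in $\eta$ is nonzero, and
\[
\min_\eta S=\beta_0|w|^4+(\text{higher powers of }|w|^2)+\re(\gamma w^n)+O(|w|^{n+1}),
\]
where $\gamma\ne0$, $\beta_0>0$, and $\beta_0>|\gamma|$ if $n=4$.
\end{itemize}
\end{definition}

These conditions define strata. For $Z_n$, note that the first term of an equivariant map of $\mathbb C$ that is not of the form $w|w|^{2i}$ is $\bar w^{n-1}$. It changes $|w|^4$ only at order $n+2$. If $m=0$ the ellipsoid is centred at the origin, so $y\ne0$, and $R_1$ is the only type of kind (I) with weight one.

\begin{lemma}\label{lm:strata}
For large $r$, the $r$-jet of a minimum either has one of these types or lies in one of finitely many strata of weight greater than $m+1$.
\end{lemma}

\begin{proof}
Each remaining set of jets described below is semialgebraic and invariant, so it is a finite union of strata. It suffices to count conditions.

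\emph{Kind (I).} Suppose $w\ne0$, $W=0$ or $\partial_qS>0$. A minimum of corank one is $A_\mu$ with $\mu$ odd, unless more than $m$ conditions hold. At a minimum of corank at least two, the cubic form on the kernel vanishes, which makes at least $3+4$ conditions. Suppose now that $w=0$ and $\partial_qS=0$. If the Hessian in $\eta$ is nondegenerate, the germ is $B_j$ unless more than $m$ conditions hold. Otherwise let $x$ be a coordinate along a kernel direction. Since $S\ge0$ for $q\ge0$, the coefficients of $x^3$ and $xq$ vanish along with those of $q$ and $x^2$. These are four conditions, and $m\le3$.

\emph{Kind (II).} Only minima subject to at most one condition matter. Off the axis, the count above leaves the nondegenerate minima and $(B_2)_n$. On the axis, degeneracy in $\eta$ costs two conditions. For $n=2$, one condition gives $A_3$. For $n\ge3$ the Hessian on $W$ is scalar, and its vanishing is one condition. If $n=3$, the cubic term must then vanish as well. If $n\ge4$, the failure of any inequality in the definition of $Z_n$ is a further condition on a minimum.

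\emph{Kind (III).} Any degeneracy gives weight at least 2.
\end{proof}

For a finite group the positions of the minimum points also matter. If $Y$ is finite, its points are the vertices of a polytope $\Pi$, since they lie on an ellipsoid.

\begin{definition}[Condition (P)]
Let $\dim V=3$. The set $Y$ satisfies (P) if, for each two-dimensional face of $\Pi$ with outer normal $\nu$, the vertices of the face satisfy no nontrivial affine relation invariant under the stabilizer $K_\nu$. A planar $\Pi$ counts as its own face.
\end{definition}

The requirement is met by a triangle and by a face whose vertices form one $K_\nu$-orbit. It is also met by a quadrilateral with two parallel edges that are reversed by a reflection in $K$. If (P) holds for a subgroup of $K$, it holds for $K$.

\begin{lemma}\label{lm:P}
Let $K\subset O(3)$ be finite.

(1) Let $K$ be $C_n$ or $C_{nv}$, and let $Y$ consist of one orbit, or of two orbits with $\eta_1\ne\eta_2$. Then (P) holds unless $K=C_n$ and $(w_1/w_2)^n$ is a positive real number.

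(2) Let $V_0=0$, and let $H$ be the stabilizer of a nonzero vector. Then $Ky$ satisfies (P) for all $y$ in an open dense conic subset of $V^H$.
\end{lemma}

\begin{proof}
(1) A face perpendicular to the axis is one orbit. Any other face with more than three vertices has two parallel edges, one from each orbit. For $C_n$ this requires $(w_1/w_2)^n>0$. For $C_{nv}$, each edge of an orbit is reversed by a reflection. That reflection preserves the face, so it also reverses the parallel edge.

(2) We go through the point groups. For a reflection group, take $y$ and $\nu$ in the same closed chamber. The maximum of $ky\cdot\nu$ is then attained exactly on $K_\nu y$. This settles $D_{nh}$, $T_d$, $O_h$ and $I_h$.

For $S_{2n}$, $C_{nh}$, $D_n$ and $D_{nd}$, let $K'$ be the subgroup of index two that fixes the principal axis pointwise. If $H\not\subset K'$, then $Ky$ is one $K'$-orbit. Otherwise $Ky$ is generically two $K'$-orbits at different heights. Part (1) applies to $D_{nd}$, where $K'=C_{nv}$. It applies to $S_{2n}$, where $(w_1/w_2)^n=-1$ off the axis, and generically to $D_n$, where $w_2=\bar w_1$. For $C_{nh}$ we obtain a prism, whose vertical edges are reversed by the horizontal mirror.

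For $T$, $O$ and $I$, a point on a rotation axis gives a regular solid, a cuboctahedron or an icosidodecahedron. In each of these, a face with more than three vertices is one $K_\nu$-orbit. For $H$ trivial we use a cross-ratio argument of the kind familiar for Dirichlet polygons~\cite[Sect.~9.4]{Be}. Let $k_1,\dots,k_4\in K$ be distinct, and suppose that the points $k_iy$ are coplanar for $y$ in an open subset of the sphere. Their cross-ratio is a rational function of $y\in\mathbb{CP}^1$ that is real on an open set. It is therefore a constant, different from $0,1,\infty$. So wherever two of the four points coincide, a third coincides with them. Applied to the pair $(1,2)$, this shows that three of the elements, say $k_1,k_2,k_3$, lie in a coset $k_1C$, where $C$ is the group of all rotations in $K$ about one axis. Applied to $(1,4)$, it shows that $k_4\in k_1C$. Thus, for $y$ outside a proper algebraic subset, every face with more than three vertices is one $K_\nu$-orbit.

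For $T_h$, the cube and the octahedron are immediate. In the other strata we may take $y=(a,b,c)$ with $a,b,c\ge0$ distinct. The orbit is the union of the $D_{2h}$-orbits of $(a,b,c)$, $(b,c,a)$ and $(c,a,b)$. For $\nu$ in the closed positive octant, the face consists of the orbits of some of these three points under the stabilizer of $\nu$ in $D_{2h}$. If $\nu$ is on a coordinate axis, only one of them occurs. Otherwise it suffices that their projections to each coordinate plane be non-collinear. The relevant determinant is $\pm(a^2+b^2+c^2-ab-bc-ca)\ne0$.
\end{proof}

\begin{definition}[Regular point]
A point of kind (I), (II) or (III) is \emph{regular} if it has a potential whose minimum orbits are of the listed types and which is transversal at them. For kinds (II) and (III) with $\dim V=3$, a finite action and only nondegenerate minima, we also require (P).
\end{definition}

\begin{theorem}\label{th:reg}
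For generic data, every point of kind (I), (II) or (III) is regular. If $p$ is regular, then all nearby data have a point near $p$ with the same stabilizer, whose minimum orbits are close to those of $p$, of the same types, and transversal.
\end{theorem}

\begin{proof}
\emph{(i) Genericity.} Theorem~\ref{th:trans}, Lemma~\ref{lm:strata} and \eqref{eq:count} give everything except (P). For one orbit of kind (II), (P) is automatic. In the other cases the total weight is $m+1$, so the configurations are isolated. Each compact piece in the proof of Theorem~\ref{th:trans} contains finitely many of them, and they move continuously with the data. For two orbits, transversality means that the forms $dt-\eta_i\,dz$ are independent, so $\eta_1\ne\eta_2$. By Lemma~\ref{lm:move} we can vary $\arg(w_1/w_2)$ for kind (II), and the direction of $y$ in $V^H$ for kind (III). By Lemma~\ref{lm:P}, (P) holds on each piece for an open dense set of data.

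\emph{(ii) Persistence.} A transversal intersection of \eqref{eq:jet} with $\prod\Sigma_i$ persists. At each new point $y_i$, eliminate the nondegenerate variables. The remaining function vanishes to the same order as before, and its leading term is still positive definite. So $y_i$ is the only zero and the minimum of $F|_{N_i}$ in a neighbourhood of uniform size. Away from the orbits of these neighbourhoods $F$ stays positive.
\end{proof}

\section{Classification of Maxwell sets}\label{s:max}

We now determine the horizon near each regular point. A product of symbols, such as $A_1R_1^2$, lists the minimum orbits.

\subsection{$A_\mu$, $R_\mu$ and $B_j$}

Put
\[
P_\mu(x;u)=x^{\mu+1}+u_\mu x^{\mu-1}+\dots+u_2x+u_1,\qquad
Q_j(q;u)=q^j+u_jq^{j-1}+\dots+u_2q+u_1 .
\]

\begin{theorem}\label{th:nf}
Let $p$ be a regular point of kind (I), whose minimum orbits have weights $\mu_1,\dots,\mu_l$. There are smooth coordinates $(u^1,\dots,u^l,v,\xi)$ on $\R\times V$, with $u^i\in\R^{\mu_i}$ and $\xi\in W$, in which $K$ acts only on $\xi$ and $\BB$ is defined by the following inequalities, one for each orbit:
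\begin{equation}\label{eq:nf}
\begin{aligned}
A_\mu:&\quad \min_x P_\mu(x;u^i)\ge0,\\
R_\mu:&\quad \min_x P_\mu(x;u^i)\ge|\xi|,\\
B_j:&\quad \min_{w\in W}\bigl(Q_j(|w|^2;u^i)-w\cdot\xi\bigr)\ge0 .
\end{aligned}
\end{equation}
In particular the horizon is stable at $p$.
\end{theorem}

\begin{proof}
By \eqref{eq:pot}, $\BB$ is the intersection of the sets on which $F\ge0$ near each orbit. We use the versality theorem in this form: every unfolding of an $A_\mu$ germ becomes $P_\mu(x;u)$ plus a sum of squares after a parameter-dependent change of variables, with $u$ a smooth function of the parameters. The equations $u=0$ describe the locus where the jet lies in the stratum.

\emph{(i) $A_\mu$.} The Hessian in $w$ is positive, so minimizing over $w$ gives a smooth function. It is $O(W)$-invariant in $\xi$, and is therefore an unfolding of $S|_{V_0}$ with parameters $(t,z,|\xi|^2)$. This gives the first line, with $u=u(t,z,|\xi|^2)$.

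\emph{(ii) $R_\mu$.} Minimizing over the direction of $w$ gives $f(\eta,r;t,z)-r|\xi|$, where $r=|w|>0$. The inequality becomes $f/r\ge|\xi|$. Since $f/r$ is again an unfolding of an $A_\mu$ germ, we obtain the second line, with $u=u(t,z)$.

\emph{(iii) $B_j$.} Put $\tau=(t,z)$. Minimizing over $\eta$ gives $f(q;\tau)-w\cdot\xi$. By the Malgrange preparation theorem, $f=e(q;\tau)Q_j(q;u(\tau))$ with $e>0$. Transversality lets us take $u$ as part of the coordinates $\tau$. To remove $e$, put $e_s=1+s(e-1)$ and $f_s=e_sQ_j$ for $0\le s\le1$. We seek a vector field
\[
\partial_s+a(q,\tau,s)\,r\partial_r+\sum_i b_i(\tau,s)\,\partial_{u_i}
\]
that annihilates $f_s/r$. The equation for it is
\[
a\,(2q\partial_qf_s-f_s)+\sum_ib_i\,\partial_{u_i}f_s=(1-e)Q_j .
\]
On $u=0$ the bracket is $q^j$ times a unit, and $\partial_{u_i}f_s\equiv e_sq^{i-1}$ modulo $q^j$. These $j$ functions form a basis modulo $q^j$. The Malgrange division theorem therefore solves the equation locally in $s$, and a partition of unity solves it on $[0,1]$. Moreover $b_i=0$ on $u=0$, since the right side is divisible by $q^j$ there.

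The flow gives a diffeomorphism $\tau\mapsto\tilde\tau$ fixing $\{u=0\}$, and a change $\tilde w=\lambda(q,\tau)w$ with $\lambda>0$, such that $f/|w|=Q_j(|\tilde w|^2;\tilde u)/|\tilde w|$. Hence
\[
f-w\cdot\xi=\lambda^{-1}\bigl(Q_j(|\tilde w|^2;\tilde u)-\tilde w\cdot\xi\bigr).
\]
This is the third line.

None of these steps changes $\xi$. Transversality says that the differentials of all the $u^i$ are independent on $\R\times V_0$. We complete them to a coordinate system by functions $v(t,z)$. Stability follows from Theorem~\ref{th:reg}.
\end{proof}

The endpoint set consists of the boundary points at which equality in \eqref{eq:nf} is attained in more than one way or at a degenerate minimum. Here the points of a sphere of directions of $w$ count separately. For $W\neq0$, the types of total weight at most three are
\begin{equation}\label{eq:table}
\begin{array}{c|l}
\text{weight}&\text{types}\\ \hline
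1&A_1\ (\text{smooth}),\ R_1\\
2&A_1^2,\ A_1R_1,\ R_1^2,\ B_2\\
3&A_1^3,\ A_1^2R_1,\ A_1R_1^2,\ R_1^3,\ A_1B_2,\ R_1B_2,\ A_3,\ R_3,\ B_3
\end{array}
\end{equation}
On an axis of continuous rotation in four dimensions, $m=1$ and the first two rows occur. There $R_1$ is a line of conical points, and $B_2$ is the end of such a line. On a mirror, $m=2$ and all three rows occur, which gives 14 singular types. They include the sixfold point $R_1^3$ and the butterfly $B_3$, neither of which is generic without symmetry.

\subsection{Polytopes}

For finite groups we describe $\EE$ as a cone over a graph. The following lemma shows that such graphs persist.

\begin{lemma}\label{lm:graph}
Let a finite group $K$ act on a compact surface $D$ and on a manifold with points $y$. Let $\Phi_r(y;\nu)$, $\nu\in D$, be a smooth family of invariant functions, with $r$ near $0$ in a half-line or a vector space. Suppose that their minimum points in $y$ stay in a compact set. Let $\Gamma_r$ be the set of $\nu$ with several minimum points or a degenerate one. Assume that $\Gamma_0$ misses $\partial D$, and that at each $\nu\in\Gamma_0$ one of the following holds.

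(a) There is one minimum point. It is $A_3$, and $\nu$ unfolds it versally up to constants.

(b) The minima are nondegenerate. The differentials of the critical values are the distinct vertices of a segment or a convex polygon, and satisfy no nontrivial $K_\nu$-invariant affine relation.

Then $\Gamma_0$ is a finite graph. For small $r$, the sets $\Gamma_r$ are the images of a continuous family of embeddings of $\Gamma_0$ that preserve the number of minimum points.
\end{lemma}

\begin{proof}
In case (a), versality shows that $\Gamma_r$ is locally an arc with a free end. For a segment in case (b), it is a smooth arc.

For a polygon, let $h_1,\dots,h_k$ be critical values representing the $K_\nu$-orbits. Restrict the differences $h_i-h_1$ to the fixed set of $K_\nu$. Their differentials have no common kernel, because the polygon spans the plane. They are independent, because a relation among them would average to an invariant relation. The implicit function theorem gives a fixed point $\nu(r)$ at which these values, and by symmetry all the competing values, are equal.

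Use polar coordinates $(\rho,\theta)$ about $\nu(r)$. The differences of the values, divided by $\rho$, are smooth up to $\rho=0$. There at most two values are minimal at once, and their $\theta$-derivatives differ. So in a disc of fixed size $\Gamma_r$ consists of one arc from $\nu(r)$ for each side of the polygon.

Compactness and interpolation along the edges complete the proof.
\end{proof}

Consider a regular point of kind (II) or (III) with a finite action and nondegenerate minima. Then $h=\max_{y\in Y}h_y$, with $h_y$ smooth and $\nabla h_y(0)=y$. The functions $h_y(r\nu)/r$, $|\nu|=1$, extend smoothly to $r=0$ as $y\cdot\nu$. If $\dim V=3$, condition (P) is exactly what Lemma~\ref{lm:graph}(b) requires. If $\dim V=2$, the polar coordinate argument applies directly.

Hence \emph{$\EE$ is homeomorphic to the union of the walls of the normal fan of $\Pi$}, that is, to the set of $X$ for which $y\cdot X$ has several maximum points in $Y$. Multiplicities are preserved. We can also apply the lemma with the positions of the vertices as the parameter $r$. This shows that (P) and the combinatorial type of $\Pi$ persist when the orbits move slightly with fixed stabilizers.

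\subsection{$(B_2)_n$}

Here $Y$ is a regular $n$-gon. Let $y_0\in Y$ lie on the mirror half-plane $L_0$, and let $L_\pm$ be the mirror half-planes at angles $\pm\pi/n$ from it.

Let $y$ be a minimum point for $X$, and let $\alpha$ be normal to a mirror. Comparing $y$ with its mirror image gives
\begin{equation}\label{eq:refl}
(\alpha\cdot y)(\alpha\cdot X)\ge0 .
\end{equation}
So for $X$ in the open wedge between $L_-$ and $L_+$, all minimum points are near $y_0$. On $L_\pm$, off the axis, the minima near $y_0$ and near its mirror image tie.

Apply Theorem~\ref{th:nf} to the neighbourhood of $y_0$ and the reflection fixing $y_0$. Its contribution to $\EE$ is the part of that mirror on one side of a smooth curve, along which $u_1=u_2=0$. The curve is transversal to the axis, because $du_1$ and $du_2$ are independent on $\R\times V_0$. Only the part inside $L_0$ lies in the wedge.

Thus \emph{$\EE$ consists of $n$ half-planes bounded by the axis and $n$ quadrants between them, all attached to the same half of the axis}. The multiplicity is $2n$ on that half of the axis and $n$ on the rest of it. It is $1$ on the free edges of the quadrants and $2$ elsewhere.

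\subsection{$A_3$ and $Z_n$}

For $n=2$ and type $A_3$, the parameters $t$, $\xi$ and $z$ supply the constant, linear and quadratic terms along the kernel. The horizon is therefore the ordinary $A_3$ germ of \eqref{eq:nf}.

\begin{proposition}\label{pr:Z}
At a regular point of type $Z_n$, $\EE$ is a cone over a star with $n$ arms. That is, it consists of $n$ blades attached to one half of the axis. The multiplicity is $n$ on that open half-axis, $2$ inside the blades, and $1$ on their free edges and at $p$.
\end{proposition}

\begin{proof}
Minimize over $\eta$ and drop the terms independent of $w$. We are left with
\[
f(w;a)-\xi\cdot w,\qquad f=\Phi(q;a)+E(w;a),\qquad E=\re(\gamma(a)w^n)+O(|w|^{n+1}).
\]
Here $\Phi$ is a polynomial in $q=|w|^2$, and $a=\Phi_q(0;a)$ replaces $z$ as a coordinate, by transversality. After a rotation, $\gamma=\gamma(0)>0$. The minimum points tend to $0$ as $(a,\xi)\to0$.

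\emph{(i) $n=4$.} Substitute $(w,a,\xi)\to(rw,r^2a,r^3\xi)$, with the new $(a,\xi)$ on the unit sphere, and divide by $r^4$. The family is smooth at $r=0$. Its minimum points stay bounded, because the quartic part is positive definite. After rescaling, the limit is
\[
a|w|^2+w_1^4+w_2^4+2b\,w_1^2w_2^2-\xi\cdot w,\qquad b=\frac{\beta_0-3\gamma}{\beta_0+\gamma}\in(-1,1).
\]
Put $q_i=w_i^2$ and choose the signs of $w_i$ optimally. This gives the strictly convex function
\[
a(q_1+q_2)+q_1^2+q_2^2+2bq_1q_2-|\xi_1|\sqrt{q_1}-|\xi_2|\sqrt{q_2}
\]
on the quadrant. If $\xi_1\xi_2\ne0$, the minimum point $w$ is thus unique and nondegenerate. At $\xi=0$ the same holds for $a>0$. For $\xi=0$ and $a<0$ there are four nondegenerate minima, forming a square.

Let $\xi_2=0\ne\xi_1$. Eliminating $q_1$ leaves a function $\psi(q_2)$ with $\psi''>0$ and
\[
\psi'(0)=a+2b\hat q,\qquad\text{where }2\sqrt{\hat q}\,(a+2\hat q)=|\xi_1| .
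\]
On each half great circle $\pm\xi_1>0$, the ratio $a/\hat q$ is a coordinate. It increases from $-2$, at the pole $a<0$, to $+\infty$. There are two nondegenerate minima for $a/\hat q<-2b$, a versal $A_3$ at $a/\hat q=-2b$, and one nondegenerate minimum beyond. The case $\xi_1=0$ is symmetric. So $\Gamma_0$ is a star with four arms, and Lemma~\ref{lm:graph} applies.

\emph{(ii) $n\ge5$: localization.} Near the origin $\Phi_{qq}\ge2\kappa>0$ and $|\nabla^2E|\le C|w|^{n-2}$. With $q'=|w'|^2$ we have
\[
f(w')-f(w)-\nabla f(w)\cdot(w'-w)\ge\kappa(q'-q)^2+\bigl(\Phi_q(q)-C\max(|w|,|w'|)^{n-2}\bigr)|w'-w|^2 .
\]
Suppose that $\Phi_q(q)>C(2|w|)^{n-2}$. For $0<|w'-w|$ and $|w'|\le2|w|$ the right side is positive. It is also positive for small $w'$ with $|w'|>2|w|$, since the first term is then of order $|w'|^4$. So $w$ is the unique minimum point for $\xi=\nabla f(w)$, and it is nondegenerate.

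On the other hand, at any minimum point the second derivative perpendicular to $w$ is nonnegative, which gives $\Phi_q(q)\ge-C|w|^{n-2}$. Hence at a point of $\EE$ every minimum point satisfies
\begin{equation}\label{eq:loc}
|\Phi_q(q)|\le C'|w|^{n-2}.
\end{equation}
If $a\ge0$, then $\Phi_q\ge a+2\kappa q$, and \eqref{eq:loc} forces $w=0$, $a=0$ and $\xi=0$. If $a<0$, define $r>0$ by $\Phi_q(r^2;a)=0$. Then \eqref{eq:loc} gives
\[
|w|=r+O(r^{n-3}),\qquad \xi=2\Phi_qw+\nabla E=O(r^{n-1}).
\]
Put $\xi=r^{n-1}\zeta$. We have shown that $\EE$ lies over a fixed disc of values of $\zeta$.

For $\zeta$ in any fixed disc, the same estimate of $|w|$ holds at all minimum points. Indeed, the lower bound on $\Phi_q$ forces $|w|\ge r/2$, and then $2\Phi_qw=\xi-\nabla E$ gives an estimate of the form \eqref{eq:loc}.

\emph{(iii) $n\ge5$: the limit.} Put $w=r(1+r^{(n-4)/2}\sigma)e^{i\theta}$. By (ii), $\sigma\to0$ at the minimum points. The family $r^{-n}(f-\Phi(r^2)-\xi\cdot w)$ is smooth in $\sqrt r$, and its limit is
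\[
2\Phi_{qq}(0;0)\sigma^2+\gamma\cos n\theta-\zeta_1\cos\theta-\zeta_2\sin\theta .
\]
At $\zeta=0$ there are $n$ nondegenerate minima, forming one orbit.

The limit has dihedral symmetry, so let $\zeta\ne0$ and $0\le\arg\zeta\le\pi/n$. By \eqref{eq:refl} it suffices to minimize over $0\le\theta\le\pi/n$ and to take mirror images when $\zeta$ is on a mirror. With $x=\cos\theta$, the angular part is
\[
\gamma T_n(x)-\zeta_1x-\zeta_2\sqrt{1-x^2},
\]
where $T_n$ is the Chebyshev polynomial. Its second derivative is positive for $x\ge\cos(\pi/n)$, because $\cos(\pi/n)$ is the largest zero of $T_n'$.

If $0<\arg\zeta<\pi/n$, neither endpoint is critical in $\theta$, so the minimum is interior, unique and nondegenerate. If $\arg\zeta=\pi/n$, the only minimum is the nondegenerate one at $\theta=\pi/n$. If $\zeta_2=0$, we use $T_n'(1)=n^2$. There are two nondegenerate minima for $0<\zeta_1<\gamma n^2$, a versal $A_3$ at $\zeta_1=\gamma n^2$, and one nondegenerate minimum beyond.

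So $\Gamma_0$ is a star with $n$ arms. Lemma~\ref{lm:graph}, applied on a large disc, gives a continuous family of stars in the planes $a<0$. They shrink to $p$ as $r\to0$.
\end{proof}

\subsection{The whole structure}

It remains to consider kind (III) with an infinite action. The group is then $C_{\infty h}$, $D_\infty$ or $D_{\infty h}$. Its one minimum orbit consists of two poles, an equatorial circle, or two circles at different heights. For the subgroup $SO(2)$, this is a regular point of type $A_1^2$, $R_1$ or $R_1^2$, and Theorem~\ref{th:nf} applies. Combining the preceding subsections with Theorem~\ref{th:reg} proves the main result.

\begin{theorem}\label{th:main}
Let $\MM$ be four-dimensional and let $G$ be any compact group of isometries preserving the time orientation. For generic data, the germ of $\EE$ at each of its points is the product of the $G$-orbit and one of the following germs.
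\begin{center}
\begin{tabular}{p{0.36\textwidth}|p{0.55\textwidth}}
action of $K$ on $V$&germ\\ \hline
trivial&$A_1^2$, $A_1^3$, $A_1^4$, $A_3$ or $A_3A_1$, of weight at most $\dim V+1$\\[2pt]
transitive on the sphere of $W\ne0$&a singular type in \eqref{eq:table} of weight at most $m+1$\\[2pt]
$C_n$ or $C_{nv}$, with $m=1$ and $n\ge2$&the walls of the normal fan of one or two orbits; $A_3$ if $n=2$; $Z_n$ if $n\ge4$; $(B_2)_n$ for $C_{nv}$\\[2pt]
finite, with $m=0$&the walls of the normal fan of one orbit\\[2pt]
$C_{\infty h}$, $D_\infty$ or $D_{\infty h}$&$A_1^2$, $R_1$ or $R_1^2$
\end{tabular}
\end{center}
In the first, second and last rows the horizon has the smooth normal form \eqref{eq:nf}. In the other two rows the description is up to homeomorphism, and the three-dimensional fans satisfy (P). The horizon is topologically stable at every point. Conversely, every topologically stable germ is homeomorphic to one in the table.
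\end{theorem}

The last assertion holds because generic metrics are dense.

We next construct examples. Let $G$ act linearly on $\CS=\R^d$. Let $g_0$ be a spherical collapse whose horizon begins at a point of a flat region, such as a smooth Vaidya spacetime. Use inertial coordinates near that point, and take $t_1$ slightly later than it. For a smooth invariant function $f$ on the unit sphere, the convex body with support function $t_1+\epsilon f$ has the horizon
\begin{equation}\label{eq:flat}
t=\max_{|\omega|=1}\bigl(\omega\cdot X-\epsilon f(\omega)\bigr).
\end{equation}
By Lemma~\ref{lm:metric} and \eqref{eq:fermat}, near the vertex this is also the event horizon of a metric $g_\epsilon\in\GG$, with $g_\epsilon\to g_0$. Changing $\epsilon>0$ only rescales \eqref{eq:flat}, so we compute with $\epsilon=1$. Consider
\[
f(\omega)+\frac{|y-\omega|^2}{4c}-y\cdot X+t+c|X|^2 .
\]
Eliminating the nondegenerate variable $y$ gives $f(\omega)-\omega\cdot X+t$, and eliminating $\omega$ gives $F$. Types and transversality can therefore be read from $f$.

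\begin{proposition}\label{pr:real}
Each type of kind (I) with $W\ne0$ and total weight at most $m+1$ occurs as a regular point for metrics arbitrarily close to $g_0$, with only $R_1$ allowed if $m=0$. So do the three degenerate types of kind (II), and each admissible configuration of one or two nondegenerate orbits on the unit sphere.
\end{proposition}

\begin{proof}
Take $G=K$ and choose $f\ge0$ with prescribed germs at its zeros, so that $p$ is the origin. For nondegenerate orbits nothing more is needed.

For kind (I), $f$ is a function on the ball $|\eta|\le1$, with $q=1-|\eta|^2$. The type $R_\mu$ is placed in the interior, and $A_\mu$ and $B_j$ on the boundary. A degenerate germ is the squared distance from an arc $\eta(x)$ plus a power of $x$, with $q$ added in the case $A_\mu$. The arc lies in the boundary for $A_\mu$ and is transversal to it for $B_j$. To first order in $(t,z)$, the reduced unfolding is $f-\eta(x)\cdot z+t$. So transversality says that the osculating flats of these arcs, of dimensions $\mu_i-1$, are affinely independent. For $\mu_i=1$ the flat is the point itself. There is at most one $A_3$, and we choose its flat first. For $R_\mu$ and $B_j$ any flat meeting the open ball is available, and for $A_1$ any boundary point. Independence can thus be achieved whenever $\sum\mu_i\le m+1$.

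For kind (II), take $w_1^4+w_2^2$ or $|w|^4+\frac12\re w^n$ at a pole. The term $-z\sqrt{1-|w|^2}$ gives transversality. For $(B_2)_n$ take $(\eta-\eta_0-\theta^2)^2+\theta^4$, where $\theta$ is the angle from the mirror. Eliminating $\eta$ produces the term $-z\theta^2$, which gives transversality.
\end{proof}

Finally we decide when generic horizons are smoothly stable.

\begin{theorem}\label{th:stab}
Let a closed subgroup $G\subset O(3)$ act linearly on $\CS=\R^3$.

(1) If $G$ is infinite or is one of $C_1$, $C_s$, $C_i$, $C_2$, $C_{2h}$, $S_4$, $D_2$, then for generic data the horizon is stable at every point.

(2) For every other $G$ there is a nonempty open set of invariant metrics, accumulating at a spherical collapse, for each of which the horizon is unstable at some point.
\end{theorem}

\begin{proof}
(1) If $G$ is infinite, every point is of kind (I), except possibly the origin. The origin is then covered by the last row of Theorem~\ref{th:main}.

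For the seven finite groups, the stabilizer away from the origin is trivial, a reflection or $C_2$. On a $C_2$ axis, a regular point is either $A_3$ or has at most four minimum points, which are affinely independent by (P). At the origin, $C_i$ gives a segment, and $S_4$ and $D_2$ give a segment or a tetrahedron, again by (P). All these points are regular for the trivial subgroup. For $C_{2h}$ the origin gives a segment or a rectangle, and the rectangle is $R_1^2$ for the mirror.

In each case the point is regular of kind (I) for a subgroup of its stabilizer. Theorem~\ref{th:nf} gives stability.

(2) Suppose that a finite group contains neither a rotation of order at least 3 nor two distinct reflections. Its rotation subgroup is then $C_1$, $C_2$ or $D_2$, and it is one of the seven. So for every other finite $G$, some $x_0\ne0$ has a stabilizer $K$ equal to $C_n$ with $n\ge3$ or to $C_{nv}$ with $n\ge2$.

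Let $Y$ consist of two free $K$-orbits on the unit sphere, close to $x_0/|x_0|$, at different heights and satisfying (P). The function $f_0(\omega)=\max_{k\in G}\omega\cdot kx_0$ equals $\omega\cdot x_0$ near $Y$. Choose a smooth invariant $f\ge f_0$ such that $f-f_0$ vanishes exactly on $GY$, and does so nondegenerately. Then \eqref{eq:flat} has a regular point over $\epsilon x_0$ with generators $Y$. By Theorem~\ref{th:reg}, every metric near $g_\epsilon$ has such a point $p$. We show that $p$ is unstable.

The tangent cone of $\HH$ at $p$ is polyhedral, with $2|K|$ facets $dt=y\cdot dX$, $y\in Y$. Since $\Pi$ is three-dimensional, each nearby metric has only one point near $p$ with that many facets. A diffeomorphism between the horizon germs at two such points maps facets to facets linearly. It therefore induces a projective equivalence of the two configurations $Y$.

The two orbits span parallel planes, which meet in a line at infinity. Choose three non-parallel chords of the first orbit, which is possible since $|K|\ge3$. Choose also the chord joining $y_2$ to its rotation by $2\pi/n$. The four chords meet the line at infinity in four points, whose cross-ratio is a projective invariant of the labelled configuration. An unlabelled equivalence class allows only finitely many values of it.

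By Lemma~\ref{lm:move}, a variation of the metric changes $\arg w_2$ and fixes the first orbit to first order. The cross-ratio has nonzero derivative along this variation. So there are arbitrarily close metrics with no germ near $p$ diffeomorphic to the given one.
\end{proof}

\section{Other spacetime dimensions}\label{s:other}

Theorem~\ref{th:trans} holds in every dimension and for every compact group. Applying \eqref{eq:count} to the strata of weight one that contain all jets, we find that \emph{for generic data the generators through a point form at most $m+1$ orbits of its stabilizer}.

Theorems~\ref{th:reg} and~\ref{th:nf} place no restriction on $\dim W$. Consider a reflection of a five-dimensional spacetime, the second example in~\cite{SK1}. Off the mirror we have $W=0$ and $m=4$, and we recover the five-dimensional list of that paper. On the mirror $m=3$. The types are those of \eqref{eq:table} together with sixteen of weight four:
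\begin{gather*}
A_1^4,\quad A_1^3R_1,\quad A_1^2R_1^2,\quad A_1R_1^3,\quad R_1^4,\qquad
A_1^2B_2,\quad A_1R_1B_2,\quad R_1^2B_2,\quad B_2^2,\\
A_1A_3,\quad R_1A_3,\quad A_1R_3,\quad R_1R_3,\quad A_1B_3,\quad R_1B_3,\quad B_4 .
\end{gather*}
There are thus 30 singular types on the mirror. Each has the normal form \eqref{eq:nf}, is stable, and occurs by Proposition~\ref{pr:real}. The largest multiplicity is eight, attained at $R_1^4$.

The same theorems apply to $SO(k)$ or $O(k)$, $k\geq 2$, acting on the second factor of $\CS=\R^m\times\R^k$ with $m\le3$. On the fixed set we obtain the types of weight at most $m+1$. Elsewhere we obtain products of a sphere with the germs of an $(m+2)$-dimensional spacetime without symmetry. The list does not depend on $k$, or on whether the black hole rotates.

\section{Conclusion and discussions}\label{s:conc}

Near any of its points, a symmetric horizon is the Legendre transform of a smooth invariant function. Invariant perturbations of the metric make this function generic. In four dimensions this gives the local classification of endpoint sets for all compact groups, and in five dimensions it gives the classification for a reflection. Topological stability is generic in all these cases. For subgroups of $O(3)$, smooth stability can fail exactly when the group is finite and has an axis of order at least three or two distinct mirrors.

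The scope of these statements should be kept in mind. The late section of the horizon is assumed to be smooth; see~\cite{Hi} for spacetimes in which this is known. The metric is smooth as well, so a thin brane with a jump in extrinsic curvature is not covered. The perturbations in $\GG$ are not required to solve the Einstein equations. The statements about $\DD$ hold for each fixed metric, and so apply to the Cauchy horizon of a generic invariant domain in any exact solution. We have not proved genericity for event horizons within the class of symmetric vacuum solutions.

\end{document}
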